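# The continuum limit of nonlocal tug-of-war and well-posedness for the infinity fractional Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the values of the nonlocal tug-of-war of Bjorland, Caffarelli and Figalli converge as the step size tends to zero, and we characterize the limit. The characterization adds to the usual viscosity test a first-order cell problem on flat pieces of the solution. The resulting notion has both a comparison principle and stability. It makes the Dirichlet problem for the infinity fractional Laplacian well posed in every bounded open set, and it generates a nonlinear semigroup on $C_0(\mathbb R^N)$. The method also covers the game-theoretic fractional $p$-Laplacians. Counterexamples show that neither of the two existing notions of solution is well posed, and that no pointwise notion can characterize the limit.

## 1. Introduction

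Let $N\ge2$ and $s\in(\frac12,1)$. Where $Du(x)\ne0$, the infinity fractional Laplacian is
$$\Delta_\infty^su(x)=\int_0^\infty\frac{u(x+re)+u(x-re)-2u(x)}{r^{1+2s}}\,dr,\qquad e=\frac{Du(x)}{|Du(x)|}.$$
Bjorland, Caffarelli and Figalli [BCF1] derived it heuristically from a tug-of-war game with stable jumps. For the local infinity Laplacian, Jensen [J] proved well-posedness, and Peres, Schramm, Sheffield and Wilson [PSSW] proved convergence of the game. We prove the nonlocal counterparts. The difficulty lies at critical points, where the tail of the integral still depends on the undetermined direction $e$.

### Previous results

* [BCF1] gives two notions of solution, which we call *strong* and *weak*. The strong notion has comparison but is unstable. The weak notion is stable but has no comparison principle. For the Dirichlet problem, [BCF1] proves existence in strip-like domains with data $0$ and $1$, where the gradient does not vanish.
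* Chasseigne and Jakobsen [CJ] treat continuous gradient-dependent operators such as $|Du|^{2s}\Delta^s_\infty u$. They work in $\mathbb R^N$, with elliptic equations that are strictly increasing in $u$. They leave open the $p$- and $\infty$-Laplace equations without this monotonicity, and boundary value problems.
* For the fractional $p$-Laplacian of [BCF2], with $2\le p<\infty$, Lewicka [L] proves convergence of game values along subsequences, under an exterior cone condition.
* For $p=\infty$, del Teso, Endal and Lewicka [DEL] prove consistency of the dynamic programming operators and conjecture convergence of an associated game. Del Teso, Rossi and Ruiz-Cases [DRR] construct generalized solutions of the dynamic programming equation.
* Del Teso, Endal, Jakobsen and Vázquez [DEJV] construct weak viscosity solutions of $u_t=\Delta^s_\infty u$ as subsequential limits of a scheme. They leave uniqueness open.

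### Setting

Let $\mathbb S$ be the unit sphere, and let $\|\cdot\|$ denote the supremum norm. Call a measure *axial* if it is invariant under all orthogonal maps fixing $e_1$. Fix a finite axial measure $\sigma$ on $\mathbb S$ with $e_1\in\operatorname{supp}\sigma$ and $\int\theta\cdot e_1\,d\sigma>0$. In polar coordinates $z=r\theta$, put
$$\mu(dz)=r^{-1-2s}\,dr\,\sigma(d\theta).$$
A subscript $e\in\mathbb S$ on an axial measure denotes its image under any orthogonal map sending $e_1$ to $e$. Define
$$L_eu(x)=\int\big(u(x+z)+u(x-z)-2u(x)\big)\,\mu_e(dz),\qquad Iu=L_{Du/|Du|}u .$$
For $\sigma=\delta_{e_1}$ we get $I=\Delta^s_\infty$. Surface measure on a spherical cap gives the fractional $p$-Laplacian of [BCF2, L], up to a constant.

Let $\omega(z)=\min(|z|^2,|z|)$. A sequence of finite axial measures $\mu_n$ is **admissible** if
$$\omega\mu_n\to\omega\mu\ \text{ weakly as finite measures on }\mathbb R^N,\qquad \Lambda_n:=\int z\cdot e_1\,d\mu_n\to+\infty .$$
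Dominated convergence and Fatou's lemma show that the following are admissible.

* The truncations $\mu|_{\{|z|>\varepsilon_n\}}$ with $\varepsilon_n\to0$, used in [L, DEL, DEJV, DRR].
* For $\Delta^s_\infty$, the original game of [BCF1]. Here $\mu_n$ is $c/t_n$ times the law of $|X_{t_n}|e_1$, where $X$ is a symmetric $2s$-stable process, $t_n\to0$, and $c$ is a normalizing constant.
* For $\Delta^s_\infty$, the normalized spherical prisms of [DEL], when the aperture and inner radius tend to $0$ and the outer radius tends to $\infty$.

Put $m_n=\mu_n(\mathbb R^N)$ and $\tau_n=1/(2m_n)$, so that $\tau_n\to0$. Define
$$I_nu(x)=\sup_{e\in\mathbb S}\int\big(u(x+z)-u(x)\big)\mu_{n,e}(dz)+\inf_{e\in\mathbb S}\int\big(u(x+z)-u(x)\big)\mu_{n,e}(dz).$$

**The game.** At each turn both players choose a direction. A fair coin selects one of the two, say $e$, and the token jumps by a vector with law $\mu_{n,e}/m_n$. At the exit time $T$ from $\Omega$, the maximizer receives $g(X_T)+\tau_n\sum_{k<T}f(X_k)$. Let $V_n^-\le V_n^+$ be the lower and upper values over Borel strategies. The dynamic programming equation is $-I_nu=f$.

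### The notion of solution

For $q\in\mathbb R^N$, bounded $l:\mathbb S\to\mathbb R$, and $\varphi\in C_b^2(\mathbb R^N)$, set
$$H(q,l)=\sup_{e\in\mathbb S}\big(q\cdot e+l(e)\big)+\inf_{e\in\mathbb S}\big(q\cdot e+l(e)\big),$$
$$\ell\varphi(x)(e)=\int\big(\varphi(x+z)-\varphi(x)-z\cdot D\varphi(x)\big)\,\mu_e(dz).$$
At a critical point of a test function $\varphi$, the strong notion of [BCF1] gives the operator the value $H(0,\ell\varphi)$. The weak notion uses $\max_eL_e\varphi$ for subsolutions and $\min_eL_e\varphi$ for supersolutions. We use a different condition.

**Definition.** Let $\Omega$ be open, $\lambda\ge0$ and $f\in C(\Omega)$. A bounded upper semicontinuous (usc) function $u$ on $\mathbb R^N$ is a *subsolution* of $\lambda u-Iu=f$ in $\Omega$ if it satisfies (S1) and (S2).

**(S1)** If $\phi$ is $C^2$, $u-\phi$ has a local maximum at $x\in\Omega$, and $D\phi(x)\neq0$, then
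$$\lambda u(x)-L_eu(x)\le f(x),\qquad e=D\phi(x)/|D\phi(x)|.$$

**(S2)** Let $U\Subset\Omega$ be open. Let $\varphi\in C_b^2(\mathbb R^N)$ satisfy $\varphi\ge u$ and be constant near $\overline U$, and put $A=\{u=\varphi\}$. Then for every $x_0\in A\cap U$ and $\delta>0$ there is a usc function $w:\overline U\to[-\infty,\infty)$, called a *corrector*, such that:

* $w(x_0)>-\infty$, and $w(x)=-\infty$ whenever $\operatorname{dist}(x,A)>\delta$;
* if $\zeta$ is $C^1$ and $w-\zeta$ has a finite local maximum at $x\in U$, then
$$\lambda\varphi(x)-H\big(D\zeta(x),\ell\varphi(x)\big)\le f(x)+\delta .$$

A function $v$ is a *supersolution* if $-v$ is a subsolution with $-f$ in place of $f$. A *solution* is both a subsolution and a supersolution.

In (S1) the integrand is at most $C\min(|z|^2,1)$, so $L_eu(x)\in[-\infty,\infty)$ is defined, as in [CS]. By monotone convergence, (S1) is the usual viscosity test at nonzero gradients. Condition (S2) is empty if $u$ has no local maximum in $\Omega$. Its motivation is that near a flat piece $\{u=a\}$ one expects $u_n\approx a+w/\Lambda_n$, and hence $I_nu_n\approx H(Dw,\ell u)$.

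### Results

**Theorem 1 (comparison).** *Let $u$ be a subsolution and $v$ a supersolution of $\lambda u-Iu=f$ in an open set $\Omega$, with $\lambda\ge0$. If $u\le v$ outside $\Omega$ and $\limsup_{|x|\to\infty}(u-v)\le0$, then $u\le v$.*

Call $\Omega$ *regular* if each $x_0\in\partial\Omega$ satisfies one of the following conditions.

* **(E1)** There are $c\in(0,1]$ and points $z_j\to x_0$, $z_j\ne x_0$, with $B_{c|z_j-x_0|}(z_j)\cap\Omega=\emptyset$.
* **(E2)** $I=\Delta_\infty^s$ and $x_0\in\partial\overline\Omega$.

The exterior cone condition implies (E1).

**Theorem 2 (Dirichlet problem and convergence of the game).** *Let $\Omega$ be bounded and open, $f\in C(\overline\Omega)$ and $g\in C_b(\mathbb R^N)$. Consider*
$$-Iu=f\ \text{ in }\Omega,\qquad u=g\ \text{ in }\mathbb R^N\setminus\Omega.\tag{D}$$

*(a) If $\Omega$ is regular, then (D) has a unique solution $u$. For every admissible sequence, $V_n^+$ and $V_n^-$ converge uniformly to $u$. So does any sequence of bounded Borel solutions of $-I_nu_n=f$ in $\Omega$ with $u_n=g$ outside $\Omega$.*

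*(b) For $I=\Delta^s_\infty$, (D) has a unique solution in every bounded open set.*

*(c) Suppose $u^k$ are uniformly bounded solutions of $-Iu^k=f^k$ in $\Omega$. If $u^k\to u$ locally uniformly in $\mathbb R^N$ and $f^k\to f$ locally uniformly in $\Omega$, then $-Iu=f$ in $\Omega$.*

Some regularity is needed in (a). For example, the games listed above never hit an isolated boundary point.

**Theorem 3 (evolution).** *The graph*
$$\mathcal A=\{(u,h)\in C_0(\mathbb R^N)^2:\ u\text{ solves }-Iu=-h\text{ in }\mathbb R^N\}$$
*is m-dissipative and densely defined. It generates an order-preserving contraction semigroup $S(t)$. For any admissible sequence, any $0<h_n\le\tau_n$ and any $u_0\in C_0(\mathbb R^N)$, the scheme $U_n^0=u_0$, $U_n^{j+1}=U_n^j+h_nI_nU_n^j$ satisfies*
$$\max_{jh_n\le t}\|U_n^j-S(jh_n)u_0\|\to0\qquad\text{for every }t>0.$$

In particular, for data in $C_0$ the scheme of [DEJV] converges without passing to subsequences.

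**Theorem 4 (failure of the earlier notions).** *Let $I=\Delta^s_\infty$, $f=0$ and $\mathcal O=\{2<|x|<4\}$. Let $b\in C_c^\infty(B_1)$ be radial, radially nonincreasing and not identically zero.*

*(a) If $\Omega\subset\mathcal O$ is a ball and $g=b$, then (D) has no strong solution.*

*(b) For $g=b$, the game values converge to $b$ when $\Omega$ is any ball contained in $\mathcal O$, but not when $\Omega=\mathcal O$. Hence no notion of solution that is local in $\Omega$ characterizes the limit of the game.*

*(c) For some $u_0\in C_c^\infty(\mathbb R^N)$, the problem $u_t=\Delta_\infty^su$, $u(\cdot,0)=u_0$ has two different viscosity solutions in the sense of [DEJV].*

We do not treat convergence rates, or non-decaying initial data in Theorem 3.

**Method and credit.** The main new step is the construction of correctors in Section 4. The Hamiltonian $H$ is neither convex nor coercive, and we have no bound on the oscillation of $\Lambda_nu_n$. We compress all but finitely many bands of levels of $u_n$. A singular sup-convolution then ensures that the compressed levels are seen only at large gradients, where $H$ is almost invariant under dilations of $q$.

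The translation argument in Section 3 follows ideas of [CGG, BB, GGP]. Separate tests on flat pieces are familiar from total variation flow [GGP]. We use half-relaxed limits as in [BS], and the cusp barriers of [BCF1].

## 2. Preliminaries

The function $H$ is nondecreasing in $l$ and $2$-Lipschitz in each argument. It satisfies $H(q,0)=0$, $H(-q,-l)=-H(q,l)$, and $H(q,l+c)=H(q,l)+2c$ for constants $c$.

Let $l$ be continuous, and let $e_+$ and $e_-$ attain the supremum and the infimum in $H$. Using $-e_\pm$ as competitors gives
$$l(e_-)+l(-e_-)\le H(q,l)\le l(e_+)+l(-e_+).\tag{2.1}$$
For $q\ne0$ write $\hat q=q/|q|$. Using $\pm\hat q$ as competitors gives $|e_\pm\mp\hat q|^2\le4\|l\|/|q|$. Therefore
$$H(q,l)-l(\hat q)-l(-\hat q)\to0\quad\text{as }|q|\to\infty,\tag{2.2}$$
uniformly for $l$ in compact subsets of $C(\mathbb S)$.

For $\varphi\in C_b^2$, the map $x\mapsto\ell\varphi(x)\in C(\mathbb S)$ is continuous, and $L_e\varphi(x)=\ell\varphi(x)(e)+\ell\varphi(x)(-e)$.

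By axial symmetry, $\int z\,\mu_{n,e}(dz)=\Lambda_ne$. So for every bounded Borel $u$ and every $p\in\mathbb R^N$,
$$I_nu(y)=H(\Lambda_np,l_n),\qquad l_n(e)=\int\big(u(y+z)-u(y)-p\cdot z\big)\mu_{n,e}(dz).\tag{2.3}$$
In particular, with $C$ independent of $n$,
$$\|I_n\varphi\|\le C\big(\|D\varphi\|+\|D^2\varphi\|\big).\tag{2.4}$$

We write $\limsup^*u_n(x)=\limsup_{n\to\infty,\,y\to x}u_n(y)$, and define $\liminf_*$ similarly. We use two standard facts.

* Every bounded usc function is a decreasing limit of functions in $C^2_b$.
* Let $W_n$ be usc and uniformly bounded above on a closed ball, let $W=\limsup^*W_n$, and let $\xi$ be continuous. If $W-\xi$ has a finite strict maximum over the ball at $y$, then along a subsequence the maximum points $y_n$ of $W_n-\xi$ satisfy $y_n\to y$ and $W_n(y_n)\to W(y)$.

**Lemma 5 (consistency).** *Let $u_n$ be uniformly bounded Borel functions with $\limsup^*u_n\le\varphi\in C_b^2$. Suppose $y_n\to y$, $u_n(y_n)\to\varphi(y)$ and $p_n\to D\varphi(y)$. Suppose also that, for fixed $C,\rho>0$,*
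$$u_n(y_n+z)\le u_n(y_n)+p_n\cdot z+C|z|^2\qquad(|z|\le\rho).$$
*Then $I_nu_n(y_n)\le H(\Lambda_np_n,\ell\varphi(y))+o(1)$.*

*Proof.* Define $l_n$ by (2.3) using $u_n,y_n,p_n$. It suffices to show that $\limsup l_n(e_n)\le\ell\varphi(y)(e)$ along any subsequence with $e_n\to e$. We may assume $e_n=O_ne_1$, where the $O_n$ are orthogonal and $O_n\to O$. The functions
$$F_n(z)=\frac{u_n(y_n+O_nz)-u_n(y_n)-p_n\cdot O_nz}{\omega(z)},\qquad F_n(0)=0,$$
are uniformly bounded above. For $z\neq0$,
$$\limsup{}^*F_n(z)\le\frac{\varphi(y+Oz)-\varphi(y)-D\varphi(y)\cdot Oz}{\omega(z)}.$$
Apply the portmanteau theorem to the usc envelope of $\sup_{k\ge j}F_k$, and let $j\to\infty$. This gives
$$\limsup_n\int F_n\,\omega\,d\mu_n\le\int(\limsup{}^*F_n)\,\omega\,d\mu\le\ell\varphi(y)(e).\qquad\blacksquare$$

## 3. Proof of Theorem 1

Suppose $M=\sup(u-v)>0$. Then $Z=\{u-v=M\}$ is a nonempty compact subset of $\Omega$. Fix an open set $V$ with $Z\subset V\Subset\Omega$. For $|h|\le1/k$, let
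$$M_k(h)=\max_{x,y\in\overline V}\big(u(x)-v(y)-k|x-y-h|^2\big)\ge M-1/k .$$

**Step 1. For all large $k$ and all $|h|\le1/k$, every maximizer satisfies $x-y=h$.**

Otherwise, along a sequence $k\to\infty$, there are $h_k$ and maximizers $(x_k,y_k)$ with $x_k-y_k\ne h_k$. Since $k|x_k-y_k-h_k|^2$ is bounded, semicontinuity gives, along a subsequence, $x_k,y_k\to\bar x\in Z$ and $u(x_k)-v(y_k)\to M$.

Apply (S1) to $u$ and to $-v$, with $e_k$ the direction of $x_k-y_k-h_k$. Both integrals are then finite, and
$$\lambda\big(u(x_k)-v(y_k)\big)-f(x_k)+f(y_k)\le L_{e_k}u(x_k)-L_{e_k}v(y_k).$$
Choose $\rho$ with $B_{2\rho}(\bar x)\subset V$. By maximality, the integrand on the right is nonpositive for $|z|\le\rho$, so we may discard that part. Write $e_k=O_ke_1$ and assume $O_k\to O$. Fatou's lemma gives, with $e=Oe_1$,
$$\lambda M\le\int_{|z|>\rho}\big[(u-v)(\bar x+z)+(u-v)(\bar x-z)-2M\big]\,\mu_e(dz).$$
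The right side is negative, because $u-v\le M$ everywhere and $u-v\le M/2$ near infinity. This is a contradiction.

**Step 2. Both functions can be touched by constants along $Z$.**

Fix a large $k$. By Step 1, $M_k(h')\ge M_k(h)-k|h-h'|^2$ whenever $|h|,|h'|\le1/k$. Exchanging $h$ and $h'$ shows that $M_k$ is constant. Step 1 also gives $M_k(0)=M$. Hence
$$u(x)-v(y)\le M\qquad\text{for }x,y\in\overline V,\ |x-y|\le1/k .$$

On $Z$, the function $u=v+M$ is continuous. Fix $a\in u(Z)$ and let $Z_0=Z\cap\{u=a\}$, a compact set. For small $r>0$, the last inequality gives $u\le a$ and $v\ge a-M$ on the $3r$-neighbourhood of $Z_0$, and this neighbourhood lies in $V$.

Let $U$ be the open $r$-neighbourhood of $Z_0$. Let $0\le\chi\le1$ be smooth, equal to $1$ on the $2r$-neighbourhood and supported in the $3r$-neighbourhood. Take functions $u^j\downarrow u$ and $v^j\uparrow v$ belonging to $C_b^2$, and set
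$$\varphi=\chi a+(1-\chi)u^j\ge u,\qquad \tilde\varphi=\chi(a-M)+(1-\chi)v^j\le v .$$
For $(x,e)\in\overline U\times\mathbb S$,
$$\ell\varphi(x)(e)-\ell\tilde\varphi(x)(e)=\int\big[(1-\chi)(u^j-v^j-M)\big](x+z)\,\mu_e(dz).$$
These are continuous functions of $(x,e)$. As $j\to\infty$ they decrease to a limit that is negative at every point. By compactness we can fix $j$ and $c>0$ such that
$$\ell\varphi\le\ell\tilde\varphi-c\quad\text{on }\overline U\times\mathbb S.\tag{3.1}$$

**Step 3. Comparison of the correctors.**

Let $A=\{u=\varphi\}$ and $\tilde A=\{v=\tilde\varphi\}$. These sets are closed, and $A\cap\tilde A\cap\overline U=Z_0$. Choose $\delta\in(0,c/2)$ so small that no point of $\partial U$ is within distance $\delta$ of both $A$ and $\tilde A$.

Fix $x_0\in Z_0$. Let $w$ and $-\tilde w$ be correctors at $x_0$ for $(u,\varphi)$ and $(-v,-\tilde\varphi)$. For $i\in\mathbb N$, let $(x_i,y_i)$ maximize
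$$w(x)-\tilde w(y)-i|x-y|^2\quad\text{over }\overline U\times\overline U.$$
The maximum is at least $w(x_0)-\tilde w(x_0)>-\infty$, and $w$ and $-\tilde w$ are bounded above. So along a subsequence $x_i$ and $y_i$ have a common limit. This limit is within $\delta$ of both $A$ and $\tilde A$, so it lies in $U$.

With $q_i=2i(x_i-y_i)$ we obtain, for large $i$,
$$\lambda a-H(q_i,\ell\varphi(x_i))\le f(x_i)+\delta,\qquad \lambda(a-M)-H(q_i,\ell\tilde\varphi(y_i))\ge f(y_i)-\delta .$$
Subtract these inequalities and use (3.1). Since $H$ is Lipschitz in $l$ uniformly in $q$, we get $\lambda M+2c\le2\delta+o(1)$, a contradiction. $\blacksquare$

## 4. Limits of discrete subsolutions

**Lemma 6 (compression of levels).** *Let $\Lambda_n\to\infty$, and let $a_{i,n}\to a$ for each $i$ in a nonempty finite set $J$. Along a subsequence there are smooth increasing diffeomorphisms $G_n$ of $\mathbb R$ and numbers $t_i\in\mathbb R$ such that:*

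1. *$G_n$ converges to the constant $a$ in $C^2_{\rm loc}(\mathbb R)$, and $\Lambda_nG_n'\ge1$;*
2. *$G_n^{-1}(a_{i,n})\to t_i$, and $\Lambda_nG_n'=1$ on $[t_i-1,t_i+1]$, for every $i\in J$.*

*Proof.* Pass to a subsequence along which every $\Lambda_n(a_{i,n}-a_{i',n})$ converges in $[-\infty,\infty]$. Call $i$ and $i'$ equivalent if the limit is finite. Choose $L\geq 1$ so that all finite limits have modulus at most $L-1$. Choose representatives $b_{1,n},\dots,b_{k,n}$ of the classes, ordered so that $\Lambda_n(b_{j+1,n}-b_{j,n})\to+\infty$.

The numbers $c_{j,n}=b_{j,n}-3Lj/\Lambda_n$ tend to $a$, and for large $n$ they increase with $j$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,L]$ and $\chi=1$ on $[2L,\infty)$. Put
$$G_n(t)=\frac t{\Lambda_n}+c_{1,n}+\sum_{j=1}^{k-1}(c_{j+1,n}-c_{j,n})\,\chi(t-3Lj).$$
Property 1 is immediate. For $|t-3Lj|\le L$ we have $G_n(t)=b_{j,n}+(t-3Lj)/\Lambda_n$, which gives property 2. $\blacksquare$

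**Proposition 7.** *Let $u_n$ be uniformly bounded usc functions on $\mathbb R^N$ with $\lambda u_n-I_nu_n\le f_n$ in $\Omega$, where $f_n\to f\in C(\Omega)$ locally uniformly. Then $u=\limsup^*u_n$ is a subsolution of $\lambda u-Iu=f$ in $\Omega$.*

Since $I_n$ is odd, the corresponding statement holds for supersolutions.

*Proof of (S1).* Let $\varphi\in C_b^2$ satisfy $\varphi\ge u$, with equality at $x\in\Omega$. Suppose $D\varphi(x)\ne0$ and let $e$ be its direction. Along a subsequence, the maximum points $y_n$ of $u_n-\varphi-|\cdot-x|^2$ on $\overline B_1(x)$ satisfy $y_n\to x$ and $u_n(y_n)\to u(x)$. Lemma 5 and (2.2) give
$$\lambda u(x)-f(x)\le L_e\varphi(x).$$

Now let $\phi$ be a local test function as in (S1), with $\phi(x)=u(x)$. Apply the last inequality to $\varphi=\chi\phi+(1-\chi)u^j$, where $u^j\downarrow u$ and $\chi$ is a cutoff with small support, equal to $1$ near $x$. Let $j\to\infty$, and then shrink the support of $\chi$ to $\{x\}$. In each limit the second differences are bounded above by $C\min(|z|^2,1)$, so Fatou's lemma gives (S1).

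Note that this argument uses the discrete inequality only at points $y_n\to x$ with $u_n(y_n)\to u(x)$.

*Proof of (S2).* Let $U,\varphi,x_0,\delta$ be given, with $\varphi=a$ near $\overline U$.

**Step 1. Parameters.** Choose $r\in(0,\delta)$ so small that the closed $r$-neighbourhood $E$ of $\overline U$ lies in $\Omega$, that $\varphi=a$ on $E$, and that
$$|f(x)-f(y)|+2\|\ell\varphi(x)-\ell\varphi(y)\|\le\delta/2\qquad(x,y\in E,\ |x-y|\le r).\tag{4.1}$$
By (2.2) there is $R$ such that
$$|H(\vartheta q,\ell\varphi(y))-H(q,\ell\varphi(y))|\le\delta/2\qquad(|q|\ge R,\ \vartheta\ge1,\ y\in E).\tag{4.2}$$
Let $\psi(h)=(r^2-|h|^2)^{-1}$ for $|h|<r$, and $\psi=+\infty$ elsewhere. The set $\{|D\psi|\le R\}$ is compact in $B_r$. So there is $\eta>0$ such that
$$|D\psi(h)|\le R\ \text{ and }\ |h'-h|\le\eta\quad\Longrightarrow\quad\psi(h')\le\psi(h)+\tfrac12 .\tag{4.3}$$
Partition $E$ into nonempty sets $Q_1,\dots,Q_m$ of diameter at most $\eta$.

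**Step 2. Construction of the corrector.** Along a subsequence there are points $x_n\to x_0$ with $a_{0,n}:=u_n(x_n)\to a$. For $i\ge1$ put $a_{i,n}=\sup_{Q_i}u_n$. Along a further subsequence each $a_{i,n}$ converges, to a limit that is at most $a$. Let $J\ni0$ be the set of indices for which the limit equals $a$, and apply Lemma 6. By property 1, $G_n^{-1}(a_n')\to-\infty$ whenever $\limsup a_n'<a$.

Along the resulting subsequence, define on $E$
$$W_n=G_n^{-1}\circ u_n,\qquad W=\limsup{}^*W_n .$$
Then $\sup_{Q_i}W_n$ tends to $t_i$ if $i\in J$, and to $-\infty$ otherwise. So the $W_n$ are uniformly bounded above. Moreover $W(x_0)\ge t_0$, and $W=-\infty$ outside $A$. Set
$$w(x)=\max_{y\in E}\big(W(y)-\psi(x-y)\big),\qquad x\in\overline U .$$
This function is usc, is finite at $x_0$, and equals $-\infty$ wherever $\operatorname{dist}(x,A)>\delta$.

**Step 3. The inequality up to a dilation of the gradient.** Suppose $w-\zeta$ has a finite local maximum at $x\in U$. Let $y$ attain the maximum that defines $w(x)$. Then $W(y)-\psi(\cdot-y)-\zeta$ has a local maximum at $x$, so
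$$q:=D\zeta(x)=-D\psi(x-y).$$

Put $\xi(y')=\psi(x-y')+|y'-y|^2$. On a closed ball $B\subset B_r(x)$ centred at $y$, the function $W-\xi$ has a strict maximum at $y$. Along a subsequence, the maximum points $y_n$ of $W_n-\xi$ on $B$ satisfy
$$y_n\to y,\qquad W_n(y_n)\to W(y),\qquad q_n:=D\xi(y_n)\to q.$$
The function
$$\phi_n=G_n\big(\xi-\xi(y_n)+W_n(y_n)\big)$$
lies above $u_n$ on $B$ and equals it at $y_n$. By Lemma 6, $\phi_n\to a$ in $C^2(B)$. So Lemma 5 applies with $p_n=D\phi_n(y_n)$, and it gives
$$\lambda a-f(y)\le H(\vartheta_nq_n,\ell\varphi(y))+o(1),\qquad\vartheta_n:=\Lambda_nG_n'(W_n(y_n))\ge1 .\tag{4.4}$$

**Step 4. Removing the dilation.** If $|q|>R$, then (4.2) lets us replace $\vartheta_n$ by $1$ in (4.4), at a cost of $\delta/2$.

Suppose instead that $|q|\le R$. We may assume that all $y_n$ lie in a single $Q_i$. Since $W_n(y_n)\le\sup_{Q_i}W_n$, we have $i\in J$ and $W(y)\le t_i$. By compactness there is $y'\in\overline{Q_i}$ with $W(y')\ge t_i$. Since $|y-y'|\le\eta$, the maximality of $y$ and (4.3) give
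$$W(y)\ge W(y')-\psi(x-y')+\psi(x-y)\ge t_i-\tfrac12 .$$
So $W_n(y_n)\in[t_i-1,t_i+1]$ for large $n$, and therefore $\vartheta_n=1$.

In both cases $\lambda a-f(y)\le H(q,\ell\varphi(y))+\delta/2$. By (4.1), $\lambda a-H(q,\ell\varphi(x))\le f(x)+\delta$. Thus $w$ is a corrector. $\blacksquare$

## 5. Proof of Theorem 2

Uniqueness follows from Theorem 1.

For $I=\Delta^s_\infty$ we use cusps. Fix $0<\gamma<2s-1$. For $x\ne0$,
$$L_{\hat x}\big(|\cdot|^\gamma\big)(x)=c_\gamma|x|^{\gamma-2s},\qquad c_\gamma=\int_0^\infty\frac{(1+r)^\gamma+|1-r|^\gamma-2}{r^{1+2s}}\,dr<0 .\tag{5.1}$$
To see the sign, note that $c_\gamma$ is strictly convex in $\gamma$ and that $c_0=0$. Also $c_{2s-1}=0$, because $|t|^{2s-1}$ is a multiple of the fundamental solution of the one-dimensional fractional Laplacian.

**Lemma 8.** *Let $\Omega$ be regular. Let $u$ be bounded and usc, with $u\le g$ outside $\overline\Omega$. Suppose (S1), with $\lambda=0$, holds at every point where $u>g$. Then $u\le g$ on $\partial\Omega$.*

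*Proof.* Suppose $u(x_0)=g(x_0)+4\theta$ with $x_0\in\partial\Omega$ and $\theta>0$. Choose $\rho\le1$ such that $g\le g(x_0)+\theta$ on $\overline B_\rho(x_0)$. Any $y$ in this ball with $u(y)\ge u(x_0)-\theta$ satisfies $u(y)>g(y)$, and so lies in $\overline\Omega$.

*Case (E2).* For large $K$, choose $z\in B_{\rho/2}(x_0)\setminus\overline\Omega$ with $K|z-x_0|^\gamma\le\theta$. Let $y$ maximize $u-K|\cdot-z|^\gamma$ on $\mathbb R^N$. Then $u(y)\ge u(x_0)-\theta$ and $K|y-z|^\gamma\le2\|u\|+\theta$. For large $K$ it follows that $|y-z|<\rho/2$, that $u(y)>g(y)$, and that $y\ne z$. Now (S1) and (5.1) give $-\|f\|\le Kc_\gamma$, which is false for large $K$.

*Case (E1).* Let $0\le\Psi\le1$ be smooth and radial, zero outside $B_2$, and with negative radial derivative in $B_2\setminus\{0\}$. Fix $\kappa\in(0,\theta)$. Decrease $\rho$ so that $u<u(x_0)+\kappa\Psi(e_1)$ on $\overline B_\rho(x_0)$. Take $z=z_j$ with $r=|z-x_0|<\rho/6$, and put $\phi=-\kappa\Psi((\cdot-z)/r)$.

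Let $y$ maximize $u-\phi$ on $\overline B_\rho(x_0)$. Comparing with the value at $x_0$ gives $|y-z|<2r$ and $u(y)\ge u(x_0)-\theta$. Hence $y\ne z$, and $D\phi(y)$ is a nonzero multiple of $e=(z-y)/|z-y|$.

We have $u\le u(y)+\phi-\phi(y)$ on $B_{\rho/2}(y)$. On the smaller ball $B_{cr/2}(z)$ we have $u\le g$, so there the inequality holds with a margin $\theta$. By (S1) and the scaling of $\mu$,
$$-\|f\|\le L_eu(y)\le C\kappa r^{-2s}+C\|u\|\rho^{-2s}-\theta\,(2r)^{-2s}\mu(B_{c/4}(e_1)),$$
where $C$ depends only on $\mu$ and $\Psi$. Since $e_1\in\operatorname{supp}\sigma$, we have $\mu(B_{c/4}(e_1))>0$. Choosing $\kappa$ small and then letting $j\to\infty$ gives a contradiction. $\blacksquare$

**Proof of (a).** Write $P_ev(x)=m_n^{-1}\int v(x+z)\mu_{n,e}(dz)$, and
$$T_nv=v+\tau_nI_nv=\tfrac12\big(\sup_eP_ev+\inf_eP_ev\big).$$
If $v$ is bounded and usc, then $P_ev(x)$ is usc in $(x,e)$ by Fatou's lemma. Hence $T_nv$ is usc.

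Let $d=\operatorname{diam}\Omega$. There is $k>0$ with $\mu_n(|z|>d)\ge k$ for all large $n$. So every move leaves $\overline\Omega$ with probability at least $k/m_n$.

Consider the complete metric space of bounded usc functions that equal $g$ outside $\overline\Omega$. On it define
$$\overline T_nv=\begin{cases}T_nv+\tau_nf&\text{in }\Omega,\\ \max(T_nv+\tau_nf,\ g)&\text{on }\partial\Omega,\\ g&\text{outside }\overline\Omega.\end{cases}$$
This map is an order-preserving contraction of the space, with factor $1-k/m_n$. It preserves the bound $|v|\le\|g\|+\|f\|/(2k)$. Let $\overline u_n$ be its fixed point. Define $\underline u_n$ in the same way, using lower semicontinuous functions and a minimum. Iterating both maps from $g$ shows that $\underline u_n\le\overline u_n$.

Any bounded Borel solution of the discrete Dirichlet problem lies between $\underline u_n$ and $\overline u_n$. To see this, start the iterations from semicontinuous functions above and below it.

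The game values also lie between them. Given $\varepsilon>0$, let the minimizer choose the first $e$ in a fixed dense sequence for which
$$P_e\overline u_n(x)<\inf_{e'}P_{e'}\overline u_n(x)+\varepsilon.$$
Such an $e$ exists by upper semicontinuity, and the strategy is Borel. Against any opponent,
$$\overline u_n(X_j)+\tau_n\sum_{i<j}f(X_i)-j\varepsilon$$
is a supermartingale up to time $T$. We have $\mathbb ET\le m_n/k$, and $\overline u_n\ge g$ outside $\Omega$. Optional stopping and $\varepsilon\to0$ give $V_n^+\le\overline u_n$. By symmetry, $V_n^-\ge\underline u_n$.

Let $\overline u=\limsup^*\overline u_n$ and $\underline u=\liminf_*\underline u_n$. By Proposition 7, these are a subsolution and a supersolution in $\Omega$.

Suppose $\overline u(x)>g(x)$, $y_n\to x$ and $\overline u_n(y_n)\to\overline u(x)$. Then eventually $\overline u_n(y_n)>g(y_n)$, and so $-I_n\overline u_n(y_n)=f(y_n)$. The proof of (S1) therefore applies at $x$, even if $x\in\partial\Omega$. Lemma 8 gives $\overline u\le g$ outside $\Omega$, and similarly $\underline u\ge g$ there.

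Theorem 1 gives $\overline u\le\underline u$. The reverse inequality holds by construction. So $u=\overline u=\underline u$ solves (D), and $\overline u_n,\underline u_n\to u$ uniformly on $\overline\Omega$. $\blacksquare$

**Proof of (c).** We prove a little more. Let $\Omega_j=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>1/j\}$. These sets satisfy an exterior ball condition, so they are regular. Suppose the $u^k$ are uniformly bounded, that for each $j$ they solve $-Iu^k=f^k$ in $\Omega_j$ for large $k$, and that $f^k\to f$ locally uniformly. We claim that $\limsup^*u^k$ is a subsolution and $\liminf_*u^k$ is a supersolution in $\Omega$.

Fix $j$ and apply the proof of (a) in $\Omega_j$, with exterior datum $u^k$. It gives indices $n_k\uparrow\infty$ and usc functions $v_k$ with
$$-I_{n_k}v_k=f^k\ \text{ in }\Omega_j,\qquad \|v_k-u^k\|\le1/k.$$
By Proposition 7, $\limsup^*u^k=\limsup^*v_k$ is a subsolution in $\Omega_j$. Every $U\Subset\Omega$ is compactly contained in some $\Omega_j$, so it is a subsolution in $\Omega$. The supersolution statement is symmetric. $\blacksquare$

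**Proof of (b).** Let $u^k$ solve (D) in $\Omega_k$. Fix $x_0\in\partial\Omega$ and $\varepsilon>0$. Choose $K$ such that
$$|g-g(x_0)|\le\varepsilon+K|\cdot-x_0|^\gamma\ \text{ on }\mathbb R^N,\qquad K|c_\gamma|\,d^{\gamma-2s}>\|f\|.$$
A positive maximum of $\pm(u^k-g(x_0))-\varepsilon-K|\cdot-x_0|^\gamma$ would lie in $\Omega_k$, where it would contradict (S1) and (5.1). Hence
$$|u^k-g(x_0)|\le\varepsilon+K|\cdot-x_0|^\gamma\qquad\text{for all }k .$$
So the $u^k$ are uniformly bounded, and both half-relaxed limits equal $g$ outside $\Omega$. By the claim just proved and Theorem 1, these limits coincide and solve (D). $\blacksquare$

## 6. Proof of Theorem 3

We use three results on nonlinear semigroups in a Banach space.

* A densely defined m-dissipative graph generates a strongly continuous contraction semigroup, given by the exponential formula [CL].
* If the resolvents of such graphs $\mathcal A_n$ converge pointwise to those of such a graph $\mathcal A$, then the semigroups converge pointwise, locally uniformly in time [BP].
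* If $T$ is nonexpansive and $R(t)$ is the semigroup generated by $T-\mathrm{Id}$, then $\|R(j)x-T^jx\|\le\sqrt j\,\|Tx-x\|$ [MO].

Let $\lambda>0$ and $f\in C_0$. The map $v\mapsto(T_nv+\tau_nf)/(1+\lambda\tau_n)$ is an order-preserving contraction of $C_b$ that preserves $C_0$. Its fixed point is $u_n=(\lambda-I_n)^{-1}f\in C_0$. This resolvent is order-preserving and $\lambda^{-1}$-Lipschitz.

Take $0\le\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. By (2.4), for $R\ge1$ the right side below is a discrete supersolution with datum $|f|$. Hence
$$|u_n|\le\frac1\lambda\sup_{|x|>R}|f|+\frac{\|f\|}\lambda\,\chi(\cdot/R)+\frac{C\|f\|}{\lambda^2R}.$$
So the $u_n$ vanish at infinity uniformly in $n$. By Proposition 7 and Theorem 1, they converge uniformly to the unique solution $u\in C_0$ of $\lambda u-Iu=f$.

For continuous $u$, the equations $\lambda u-Iu=f$ and $-Iu=f-\lambda u$ are equivalent. Indeed, in (S2) the difference $u-\varphi$ is uniformly small on $\overline U\cap\{\operatorname{dist}(\cdot,A)\le\delta\}$ when $\delta$ is small. Also, a corrector for one value of $\delta$ is a corrector for every larger value.

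Thus $(\lambda-\mathcal A)^{-1}$ is the pointwise limit of $(\lambda-I_n)^{-1}$ on $C_0$. So $\mathcal A$ is m-dissipative, with order-preserving resolvents. For $\varphi\in C_c^\infty$, (2.4) gives
$$\|(\lambda-I_n)^{-1}(\lambda\varphi)-\varphi\|\le C_\varphi/\lambda.$$
Letting $n\to\infty$ and then $\lambda\to\infty$ shows that $\mathcal A$ is densely defined.

It follows that $\mathcal A$ generates $S(t)$, and that the semigroups $S_n(t)$ generated by $I_n$ converge to it. The map $\mathrm{Id}+h_nI_n$ is a convex combination of $\mathrm{Id}$ and $T_n$, so it is nonexpansive. For $u_0\in C_c^\infty$ and $jh_n\le t$,
$$\|U_n^j-S_n(jh_n)u_0\|\le\sqrt j\,h_n\|I_nu_0\|\le C\sqrt{t\,h_n}\to0 .$$
General $u_0\in C_0$ follow by density and nonexpansiveness. $\blacksquare$

## 7. Proof of Theorem 4

Write $\nu=x/|x|$. For $|x|\ge2$, let $l_x=\ell b(x)$, so that $l_x(e)=\int_0^\infty b(x+re)\,r^{-1-2s}dr$. Then
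$$0\le l_x\le l_x(-\nu),\qquad l_x(-\nu)>0,\qquad l_x(e)=0\ \text{ if }e\cdot\nu\ge-\tfrac12 .\tag{7.1}$$

**Proof of (a).** Let $\Omega\subset\mathcal O$ be a ball, and let $e$ be a unit vector orthogonal to its centre. Every line in direction $e$ that meets $\overline\Omega$ misses the support of $b$.

Let $u$ be continuous and equal to $b$ outside $\Omega$, and suppose both $u$ and $-u$ satisfy (S1). We claim that $u=b$, that is, $u=0$ in $\Omega$.

Suppose $M=\max_{\overline\Omega}u>0$. Let $y$ maximize $u(x)-\frac M8\,e\cdot x$ on $\overline\Omega$. Since $\operatorname{diam}\Omega\le2$, we have $u(y)\ge3M/4$, so $y\in\Omega$. For $|r|\le2$ we have $u(y+re)\le u(y)+Mr/8$. This holds by maximality inside $\overline\Omega$, and because $u$ vanishes on the rest of the line. For $|r|>2$ we have $u(y+re)=0$. Hence $L_eu(y)<0$, contradicting (S1). The same argument applies to $-u$, which proves the claim.

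So the only candidate for a strong solution is $b$. Test it from below at $x\in\Omega$ by $-\varepsilon|\cdot-x|^2$ and let $\varepsilon\to0$. The strong supersolution condition then requires $H(0,l_x)\le0$. But (7.1) gives $H(0,l_x)=l_x(-\nu)>0$. $\blacksquare$

**Proof of (b).** By the claim and Theorem 2, the game values converge to $b$ in every ball contained in $\mathcal O$. It remains to show that $b$ is not a supersolution in $\mathcal O$.

Choose $c\in(0,1)$ such that $l_x(e)\ge c$ whenever $x\in\overline{\mathcal O}$ and $e\cdot\nu\le-1+c$. We claim that
$$H(t\nu,l_x)\ge c^2/4\qquad(t\in\mathbb R,\ x\in\overline{\mathcal O}).\tag{7.2}$$
Let $e_-$ attain the infimum in $H$. For every $e$,
$$H(t\nu,l_x)\ge t\nu\cdot(e+e_-)+l_x(e)+l_x(e_-).$$
If $e_-\cdot\nu\le-1+c$, take $e=-e_-$. Otherwise take $e=-\nu$ when $t\le c/4$, and $e=\nu$ when $t>c/4$. Each choice gives (7.2).

Suppose $b$ were a supersolution in $\mathcal O$. Take $U=\{5/2<|x|<7/2\}$ and $\delta<c^2/4$. Let $-\tilde w$ be a corrector for $-b$, with test function $-b$. Let $\Theta$ be smooth and radial in $U$, tending to $+\infty$ at $\partial U$. Then $\tilde w+\Theta$ has a finite minimum at some $x\in U$, and there $H(-D\Theta(x),l_x)\le\delta$. This contradicts (7.2). $\blacksquare$

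**Proof of (c).** Let $\varrho\in C_c^\infty(\mathcal O)$ be radial, with $0\le\varrho\le1$ and $\{\varrho=1\}=\Sigma:=\{|x|=3\}$. Put $u_0=Kb+\varrho$, with $K>0$ to be chosen. Let $\beta>0$ be the value of $l_x(-\nu)$ on $\Sigma$.

By Theorem 3, $S(t)u_0$ is the limit of the scheme of [DEJV]. By the existence theorem of [DEJV], this limit is a viscosity solution in their sense.

For a second solution, let $Y(r,t)$ solve the one-dimensional fractional heat equation with kernel $|r|^{-1-2s}$ and even initial datum $u_0(re_1)$. Set $v(x,t)=Y(|x|,t)$. Then $v$ is smooth, $Dv$ is parallel to $\nu$, and $v_t=L_\nu v$; at the origin $\nu$ may be any unit vector. So $v_t=\Delta_\infty^sv$ where $Dv\ne0$, and
$$\min_eL_ev\le v_t\le\max_eL_ev\quad\text{everywhere}.$$
Hence $v$ is also a viscosity solution in the sense of [DEJV, Definition 4.3]. On $\Sigma$ we have $v(\cdot,0)=1$ and $v_t(\cdot,0)=K\beta+L_\nu\varrho$. Fix $K$ so large that $v_t(\cdot,0)>\frac34K\beta$ on $\Sigma$.

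We now bound $S(t)u_0$ from above. For $x\in\Sigma$, (7.1) shows that the supremum in $H(\beta\nu,l_x)$ equals $\beta$ and the infimum is at most $-\beta/2$. Thus $H(\beta\nu,l_x)\le\beta/2$. Take $0\le\zeta\in C_c^\infty$ with $\zeta=|x|$ near $\Sigma$, and set
$$\Phi_n=Kb+1+\Lambda_n^{-1}K\beta\,\zeta .$$
By Lemma 5 with $\varphi=Kb+1$, there is a neighbourhood $V$ of $\Sigma$ on which $I_n\Phi_n\le\frac34K\beta$ for all large $n$.

Outside $V$, the function $Kb+1-u_0$ has a positive lower bound. Take $h_n=\tau_n$ in the scheme. By Theorem 3, there is $t_0>0$ such that $U_n^j\le Kb+1$ outside $V$ whenever $j\tau_n\le t_0$ and $n$ is large. Since $T_n$ is order-preserving and commutes with adding constants, induction on $j$ gives
$$U_n^j\le\Phi_n+\tfrac34K\beta\,j\tau_n\quad\text{on }\mathbb R^N,\qquad j\tau_n\le t_0 .$$
Therefore $S(t)u_0\le1+\frac34K\beta t<v(\cdot,t)$ on $\Sigma$ for small $t>0$. The two solutions differ. $\blacksquare$

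**Remark.** In the last example, both $L_\nu u_0$ and $H(0,\ell u_0)$ equal $K\beta+O(1)$ on $\Sigma$. For large $K$, choose a smooth radial $h$ lying uniformly below both functions, with $h=\frac78K\beta$ on $\Sigma$. For small $t$, the function $u_0+th$ is a pointwise subsolution in the strong sense, yet it exceeds $S(t)u_0$ on $\Sigma$. The comparison with classical subsolutions stated in [DEJV] therefore needs an additional hypothesis, such as uniform consistency near critical points. We have not used that result.
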